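\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lmin}{\lambda_{\min}}

\title{Newton Iterations for the Hermitian-Yang-Mills Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Hermitian-Einstein metric of a stable bundle or Higgs bundle over a compact K\"ahler manifold is the limit of a sequence of \emph{linear} elliptic problems. The iteration has no parameters, converges from every initial metric, and converges quadratically. On an arbitrary holomorphic bundle it computes the minimal Harder-Narasimhan slope. We also give a path-following version whose error decays exponentially on every holomorphic bundle. It rests on a quadratic estimate for Newton's method with a constant that depends only on the rank.
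\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected K\"ahler manifold $(X,\omega)$ of dimension $n$ and a holomorphic vector bundle $E\to X$ of rank $r$. For a Hermitian metric $h$ on $E$ with Chern curvature $R^h$, write
\[
K(h)=\Lambda_\omega R^h,\qquad S(h)=hK(h).
\]
Thus $K(h)$ is an $h$-self-adjoint endomorphism, and the {\it Hermitian-Yang-Mills tensor} $S(h)$ is the corresponding Hermitian form. All integrals are taken against the probability measure proportional to $\omega^n$. Slopes are normalized so that
\[
\mu:=\mu(E)=\frac1r\int_X\tr K(h).
\]
Let $\lmin\le\mu$ be the least slope of a nonzero torsion-free quotient of $E$. Then $E$ is semistable exactly when $\lmin=\mu$. By the Chern-Weil formula, $K(h)\ge\lambda$ implies $\lambda\le\lmin$.

The Donaldson-Uhlenbeck-Yau theorem \cite{D1,D2,UY} says that the {\it Hermitian-Einstein equation} $K(h)=\mu I_E$ is solvable precisely when $E$ is polystable. Simpson \cite{Si} proved the analogue for Higgs bundles. For arbitrary $E$ one has the following recent result, which extends \cite{WYY1}.

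\begin{theorem}\textup{\bf (Wang-Yang-Yau \cite{WYY2})}\label{wyy}
For every $\lambda<\lmin$ and every Hermitian metric $P$ on $E$, there is a unique Hermitian metric $g_\lambda$ with
\begin{equation}\label{tw}
S(g_\lambda)-\lambda g_\lambda=P.
\end{equation}
\end{theorem}

Cao-Sun-Zhang \cite{CSZ} used this to define the iteration $S(h_{m+1})=h_m$. They proved that it converges to the Hermitian-Einstein metric when $E$ is stable and $\mu=1$. Fan-Xiong-Yang-Yau \cite{FXYY} treated all step sizes and Gauduchon metrics. In both papers, each step is itself a nonlinear system of the same type as the Hermitian-Einstein equation. No rate is stated there, and the linearization at the limit shows that the rate is governed by a spectral gap which can be arbitrarily small. The algorithms used in practice \cite{DKLR,Se} converge to balanced metrics, which become Hermitian-Einstein only in a second limit.

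It is natural to ask for an iteration whose steps are linear and which converges globally and fast. Let $L_h$ be the derivative of $S$ at $h$. It is a linear self-adjoint elliptic operator on Hermitian forms; see \eqref{L}. Starting from any metric $h_0$, let $\lambda_m$ be the least eigenvalue of $K(h_m)$ over $X$, and solve
\begin{equation}\label{it}
(L_{h_m}-\lambda_m)\,h_{m+1}=\gamma_m h_m.
\end{equation}
The number $\gamma_m>0$ only fixes the scale. We choose it so that $\sup_X\|h_m^{-1}h_{m+1}\|=1$, where $\|\cdot\|$ denotes the largest eigenvalue. Since $S$ is homogeneous, \eqref{it} is, up to scale, Newton's method for the pair $(h,\lambda)$ in $S(h)=\lambda h$, with $\lambda$ reset at each step.

Our first main result is the following.

\begin{theorem}\label{main1}
Let $E$ be any holomorphic vector bundle over $(X,\omega)$, and let $h_0$ be any Hermitian metric. If $L_{h_m}-\lambda_m$ fails to be invertible at some step, then $\lambda_m=\lmin$ and the iteration stops. Otherwise the following hold.
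\begin{enumerate}
\item Each $h_m$ is a Hermitian metric, and $\lambda_m$ increases to $\lmin$.
\item If $E$ is semistable, then $\sum_m(\mu-\lambda_m)<\infty$, and $\|K(h_m)-\mu I_E\|_{L^1}=o(1/m)$.
\item If $E$ is stable, then $h_m$ converges smoothly to a Hermitian-Einstein metric $h_\infty$. For all $j\ge2$ and $0<\alpha<1$ there is a constant $C$ such that
\[
\|h_{m+1}-h_\infty\|_{C^{j,\alpha}}\le C\,\|h_m-h_\infty\|_{C^{j,\alpha}}^2 .
\]
\end{enumerate}
\end{theorem}

If $E$ is stable and the iteration stops, the last metric is already Hermitian-Einstein. Part (3) also holds for stable Higgs bundles; see Theorem \ref{higgs}.

Our second main result gives exponential convergence with no stability hypothesis, at the price of controlling the step length. Put
\[
\eta=10^{-6}r^{-5}.
\]
Fix a metric $P$ and $\Lambda>0$ with $-\Lambda\le K(P)\le\Lambda$. Start from $\nu_0=-9\Lambda/\eta$ and $h_0=P/(-\Lambda-\nu_0)$, and define $(\nu_{m+1},h_{m+1})$ by
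\begin{equation}\label{pf}
(L_{h_m}-\nu_{m+1})\,h_{m+1}=P,\qquad \sup_X\|h_m^{-1}h_{m+1}\|=1+\eta,
\end{equation}
with $\nu_{m+1}$ below the spectrum of $L_{h_m}$. This is a linear equation with one real parameter, on which the solution depends monotonically. Let $\Gamma=\Gamma(X,\omega)$ be the Green constant in \eqref{green}.

\begin{theorem}\label{main2}
For every holomorphic vector bundle $E$, the sequence \eqref{pf} is well defined, $K(h_m)>\nu_m$, and the following hold.
\begin{enumerate}
\item There are $C,c>0$ such that $0<\lmin-\nu_m\le Ce^{-cm}$.
\item If $E$ has a Hermitian-Einstein metric $g$ with $g\le P\le e^Dg$, then $\mu-\nu_m\le\e$ whenever
\[
m\ge\frac2\eta\Big(rD+r\log\frac{10\Lambda}{\eta\e}+\frac{10\,\Gamma\Lambda}{\eta}\Big).
\]
\item We have $g_{\nu_m}\le h_m\le(1+\eta/4)g_{\nu_m}$. Moreover, let $\lambda<\lmin$, and let $h$ satisfy $S(h)-\lambda h\ge P$ and $h\le(1+\delta)g_\lambda$ with $\delta\le\eta$. Then the Newton iterate $h'=(L_h-\lambda)^{-1}P$ satisfies $S(h')-\lambda h'\ge P$ and
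\[
g_\lambda\le h'\le(1+1500\,r^5\delta^2)\,g_\lambda .
\]
\end{enumerate}
\end{theorem}

\begin{rmk}
No spectral gap enters (2), and the constant in (3) is independent of $X$, $\omega$, $P$, $\lambda$ and the holomorphic structure. We have not tried to optimize the numerical constants.
\end{rmk}

\begin{rmk}
Suppose that $E$ is semistable but not polystable. Along Donaldson's heat flow, the error $\mu-\min K(h_t)$ is not integrable in $t$. Otherwise $h_t$ would be bounded above, and hence also below since $\det h_t$ stays bounded, and a Hermitian-Einstein metric would exist. The errors of both iterations above are summable, and that of \eqref{pf} is exponentially small.
\end{rmk}

\begin{rmk}
The starting point is that $S$ is convex for the ordinary linear structure on Hermitian forms. This is closely related to the Perron method of Coifman-Semmes \cite{CS}, and to the convexity behind Kleinman's iteration for Riccati equations \cite{Kl}. The shift in \eqref{it} is that of Noda's method for the Perron root of a matrix \cite{No,El}; see \cite{LL} for scalar elliptic operators. Tracking the Donaldson functional along an iteration comes from \cite{CSZ}. Path following is standard in interior point methods \cite{Re}. The barrier in Section \ref{s5} adapts the ``Bellman function with a parameter'' of Nazarov-Pisier-Treil-Volberg \cite{NPTV} and Culiuc-Treil \cite{CT}.
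\end{rmk}

\begin{rmk}
The proofs use the existence theorems quoted above and do not reprove them. We treat only K\"ahler metrics. When $E$ is not stable, we claim no pointwise upper bound for $K(h_m)$.
\end{rmk}

The main difficulty is that the iterates satisfy only a lower curvature bound, so the usual a priori estimates do not apply. In Section \ref{s2} we show that whenever $\lambda_m$ barely increases, the Donaldson functional drops by a large amount. This gives parts (1) and (2) of Theorem \ref{main1}. Section \ref{s3} proves part (3), with a $C^0$ estimate obtained by comparing a trace with a determinant. Section \ref{s4} treats Higgs bundles, and Section \ref{s5} proves Theorem \ref{main2}.

\section{The Donaldson functional along the iteration}\label{s2}

\subsection{Notation}
Sums over $j$ refer to holomorphic coordinates that are normal at the point considered, and $\Delta=\sum\pa_j\pa_{\bar j}$. The Green function gives a constant $\Gamma>0$ such that, for continuous $\varphi$ and constant $c\ge0$,
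\begin{equation}\label{green}
-\Delta\varphi\le c\ \text{ weakly}\quad\Longrightarrow\quad\sup_X\varphi\le\int_X\varphi+\Gamma c .
\end{equation}

Given $h$, every Hermitian form can be written as $hk$ with $k$ an $h$-self-adjoint endomorphism. Let $\nabla$ be the Chern connection of $h$, let $\{a,b\}=ab+ba$, and set
\[
\Box_h=-\tfrac12\sum\big(\nabla_j\nabla_{\bar j}+\nabla_{\bar j}\nabla_j\big)\quad\text{on }\End E .
\]
This operator is self-adjoint and nonnegative, and $\tr\Box_hk=-\Delta\tr k$. For $k>0$ we have
\begin{equation}\label{basic}
K(hk)=K(h)-\sum\nabla_{\bar j}(k^{-1}\nabla_jk),\qquad \sum[\nabla_j,\nabla_{\bar j}]k=[K(h),k].
\end{equation}
Combining these gives
\begin{equation}\label{key}
kK(hk)=\Box_hk+\tfrac12\{K(h),k\}+\sum\nabla_{\bar j}k\,k^{-1}\nabla_jk .
\end{equation}
Hence the derivative of $S$ at $h$ is
\begin{equation}\label{L}
L_h(hk)=h\big(\Box_hk+\tfrac12\{K(h),k\}\big).
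\end{equation}
Let $h'=hk$ and $B=\nabla^{h'}-\nabla^h=k^{-1}\nabla^{1,0}k$. Then \eqref{key} is the convexity identity
\begin{equation}\label{convex}
S(h')(v,v)=(L_hh')(v,v)+|Bv|^2_{h'} .
\end{equation}

We record two consequences. First, let $g$ be another metric, $H=g^{-1}h$ and $A_j=H^{-1}\nabla^g_jH$. Subtracting \eqref{convex} for the base points $h$ and $g$ gives
\begin{equation}\label{change}
g^{-1}(L_h-L_g)(gF)=\sum\big(\nabla^g_{\bar j}F\,A_j+A_j^*\nabla^g_jF-A_j^*FA_j\big).
\end{equation}
Second, a holomorphic section $s$ satisfies $\Delta|s|^2_{h'}=|\nabla^{h'}s|_{h'}^2-S(h')(s,s)$. Therefore
\begin{equation}\label{sections}
(L_hf)(v,v)=-\Delta\big(f(s,s)\big)(x)\quad\text{if } s(x)=v,\ \nabla^hs(x)=0 .
\end{equation}
Both formulas hold first for positive forms, and then for all Hermitian forms by linearity.

\begin{lemma}\label{mp}
Let $\kappa$ be the largest eigenvalue of a self-adjoint endomorphism $k$, and let $v$ range over the unit eigenvectors for $\kappa$. If $\langle\Box_hk\,v,v\rangle\le f$ with $f$ continuous, then $-\Delta\kappa\le f$ weakly. At a maximum point of $\kappa$ we have $\langle\Box_hk\,v,v\rangle\ge0$.
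\end{lemma}

\begin{proof}
Extend $v\in E_x$ to a smooth unit section with $\nabla v(x)=0$. Then $\langle kv,v\rangle$ touches $\kappa$ from below at $x$, and its Laplacian there is $-\langle\Box_hk\,v,v\rangle$. This gives the second claim. It also gives the first in the barrier sense, which implies the weak sense.
\end{proof}

\begin{lemma}\label{inverse}
If $K(h)\ge\lambda$, $g$ is any metric and $U=h^{-1}g$, then
\[
\Box_gU\le\tfrac12\{K(g)-\lambda,U\}.
\]
\end{lemma}

\begin{proof}
Put $H=U^{-1}$ and $Y_j=\nabla^g_jH$. By \eqref{key},
\[
\Box_gH\ge-\tfrac12\{K(g)-\lambda,H\}-\sum Y_j^*UY_j .
\]
Substitute this into $\Box_gU=-U(\Box_gH)U-\sum U(Y_j^*UY_j+Y_jUY_j^*)U$, and use $Y_jUY_j^*\ge0$.
\end{proof}

\subsection{One step of the iteration}
We omit the index $m$ and mark the next step by a prime. Put
\[
W=K(h)-\lambda\ge0,\qquad \e=\mu-\lambda,\qquad h'=hk .
\]
Then \eqref{it} becomes
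\begin{equation}\label{step}
\Box_hk+\tfrac12\{W,k\}=\gamma I_E,\qquad \sup_X\|k\|=1 .
\end{equation}

Suppose that the operator on the left annihilates some $k\neq0$. Integration by parts shows that $k$ is parallel and $Wk=0$. The image of $k$ is then a direct summand of slope $\lambda$, so $\lambda=\lmin$.

From now on we assume that the operator is invertible at every step. Apply Lemma \ref{mp} to $-k$ at a point where the least eigenvalue $k_{\min}$ is smallest. This gives $\langle Wv,v\rangle k_{\min}\ge\gamma$, so $k>0$. By \eqref{convex},
\begin{equation}\label{newK}
K(h')-\lambda=\gamma k^{-1}+\sum B_j^{*}B_j ,
\end{equation}
with adjoints taken for $h'$. Hence
\begin{equation}\label{increase}
\lambda+\gamma\le\lambda'\le\lmin,\qquad 0<\gamma\le\e,\qquad \sum_m\gamma_m<\infty .
\end{equation}
Taking traces and integrating, we obtain
\begin{equation}\label{traces}
\int_X\tr W=r\e,\qquad \int_X\tr(Wk)=r\gamma,\qquad \gamma\int_X\tr k^{-1}+\int_X|B|^2=r\e .
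\end{equation}
Here $|B|^2=\sum_{j,a,b}|(\nabla_{\bar j}k)_{ab}|^2/(k_ak_b)$ in a unitary eigenbasis of $k$, with eigenvalues $k_1\ge\dots\ge k_r$. Finally, Lemma \ref{mp} gives $-\Delta k_1\le\gamma$, so by \eqref{green}
\begin{equation}\label{top}
\int_X(1-k_1)\le\Gamma\gamma .
\end{equation}

\subsection{The Donaldson functional}
For $\nu\in\mathbb R$, let
\[
\M_\nu(h,h')=\int_0^1\!\!\int_X\tr\big(h_t^{-1}\dot h_t\,(K(h_t)-\nu)\big)\,dt ,
\]
where $h_t$ is a path from $h$ to $h'$. This does not depend on the path \cite{D1,Ko}. Along $h_t=he^{ts}$, the second derivative in $t$ is $\int_X|\bar\pa s|^2_{h_t}$. Integrating twice gives the well-known formula
\begin{equation}\label{Mformula}
\M_\nu(h,he^s)=\int_X\tr\big(s(K(h)-\nu)\big)+\int_X\sum_{j,a,b}\Psi(s_a-s_b)\,|(\nabla_{\bar j}s)_{ab}|^2,
\end{equation}
where $\Psi(x)=(e^x-1-x)/x^2>0$.

The next estimate is the heart of the proof. The quantity $\ell$ in it is large exactly when the guaranteed gain $\gamma$ in \eqref{increase} is small compared with $\e$.

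\begin{proposition}\label{drop}
Let $\ell=\log(\e/\gamma)\ge0$ and $\nu\ge\lambda$, and suppose $\Gamma\gamma\le1/4$. Then
\[
\M_\nu(h,h')\le-r\e\ell+(\nu-\lambda)\big((r-1)\ell+C\big)+r\e,
\]
where $C$ depends only on $(X,\omega)$, $r$ and an upper bound for $\e$.
\end{proposition}

\begin{proof}
Let $w=-\log k\ge0$ and take $s=-w$ in \eqref{Mformula}. We have
\[
|B|^2=\sum_{j,a,b}\big(\Psi(s_a-s_b)+\Psi(s_b-s_a)\big)|(\nabla_{\bar j}s)_{ab}|^2 .
\]
By \eqref{traces}, the last term of \eqref{Mformula} is therefore at most $r\e$. Thus
\[
\M_\nu(h,h')\le-\int_X\tr(wW)+(\nu-\lambda)\int_X\tr w+r\e .
\]

The weights $W_{aa}/(r\e)$ define a probability measure on $X\times\{1,\dots,r\}$. By \eqref{traces}, the mean of $k_a$ for this measure is $\gamma/\e$. Jensen's inequality gives
\[
\int_X\tr(wW)\ge r\e\ell .
\]

It remains to show that $\int_X\tr w\le(r-1)\ell+C$. For $a\ge2$ we use $-\log k_a\le\ell+\gamma/(\e k_a)-1$. Together with \eqref{traces}, this yields
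\[
\int_X\sum_{a\ge2}(-\log k_a)\le(r-1)\ell+1 .
\]
The function $-\log k_1$ is Lipschitz, and $|\pa\log k_1|\le|B|$ almost everywhere. By \eqref{top}, it is at most $\log2$ on a set of measure at least $1/2$. The Poincar\'e inequality and \eqref{traces} then give $\int_X(-\log k_1)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} (1)]
Suppose that $\lambda_\infty=\lim\lambda_m<\lmin$, and fix $\nu\in(\lambda_\infty,\lmin)$. By Theorem \ref{wyy} there is a metric $g$ with $K(g)\ge\nu$. Define
\[
a(h)=\log\sup_X\|h^{-1}g\|,\qquad \mathcal F(h)=\M_\nu(g,h)+r(\mu-\nu)\,a(h).
\]
If $h=ge^s$, then $s\ge-a(h)$, so \eqref{Mformula} gives $\M_\nu(g,h)\ge-r(\mu-\nu)a(h)$. Hence $\mathcal F\ge0$.

Let $U'=h'^{-1}g$. Lemmas \ref{mp} and \ref{inverse} give $-\Delta\|U'\|\le C\|U'\|$, with $C$ independent of $m$. The mean value inequality and \eqref{traces} then give
\[
e^{a(h')}\le C\int_X\|U'\|\le Ce^{a(h)}\int_X\tr k^{-1}\le Cr\,e^{a(h)+\ell}.
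\]
We add this estimate to Proposition \ref{drop} and use $\e=(\mu-\nu)+(\nu-\lambda)$. For large $m$ we get
\begin{align*}
\mathcal F(h_{m+1})-\mathcal F(h_m)&\le\big(-r\e_m+(r-1)(\nu-\lambda_m)+r(\mu-\nu)\big)\ell_m+C\\
&=-(\nu-\lambda_m)\,\ell_m+C .
\end{align*}
Now $\gamma_m\to0$, while $\e_m\ge\nu-\lambda_m\ge\nu-\lambda_\infty>0$. So $\ell_m\to\infty$ and $\mathcal F(h_m)\to-\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} (2)]
Take $\nu=\mu$ in Proposition \ref{drop}. For large $m$,
\[
\M_\mu(h_m,h_{m+1})\le\e_m(C_1-\ell_m)\le-\e_m+(C_1+1)e^{C_1+1}\gamma_m .
\]
The second inequality follows by separating the cases $\ell_m\ge C_1+1$ and $\ell_m<C_1+1$. By Jacob \cite[Theorem 3]{J}, $\M_\mu(h_0,\cdot)$ is bounded below on a semistable bundle. Since $\sum\gamma_m<\infty$, we get $\sum\e_m<\infty$. As $\e_m$ decreases, $\e_m=o(1/m)$. Finally,
\[
\int_X\tr|K(h_m)-\mu|\le\int_X\tr W_m+r\e_m=2r\e_m . \qedhere
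\]
\end{proof}

\section{Convergence on stable bundles}\label{s3}

In this section $E$ is stable and $g$ is a Hermitian-Einstein metric. We know that $\e_m\to0$, and we only consider large $m$. Let $c_m$ be the largest constant with $h_m\ge c_mg$, and put
\[
H_m=c_m^{-1}g^{-1}h_m\ge I_E,\quad \tau_m=\log\det H_m,\quad T_m=\sup_X\tau_m,\quad \sigma_m=\log\frac{c_m}{c_{m+1}}\ge0 .
\]
Note that $-\Delta\tau=\tr W-r\e$.

\subsection{The $C^0$ estimate}
We first control the iterates on average.

\begin{lemma}\label{mean}
We have $\int_X\tau_m\le C\e_m$ and $\sigma_m\le C\e_m$.
\end{lemma}

\begin{proof}
Let $U=H^{-1}$, so that $\sup_X\|U\|=1$. By Lemma \ref{inverse}, $\e U-\Box_gU\ge0$. The integral of its trace is at most $r\e$, so $\|\Box_gU\|_{L^1}\le C\e$.

Since $E$ is simple, the kernel of $\Box_g$ consists of the constant scalars. The Green operator of $\Box_g$ is bounded on $L^1$. Hence $U$ is within $C\e$ of a constant scalar in $L^1$. Lemma \ref{mp} and \eqref{green} give $\int_X\|U\|\ge1-\Gamma\e$, so this scalar is at least $1-C\e$. It follows that $\int_X\tr(I_E-U)\le C\e$, and so $\min_X\tau\le C\e$. Applying \eqref{green} to $-\tau$ gives $\int_X\tau\le C\e$.

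Next, $h'\le c'e^{\tau'}g\le e^{\tau'-\sigma}h$, so $\sigma\le\tau'-\log k_1$ everywhere. By \eqref{top} and the first claim, there is a point where $\tau'+(1-k_1)\le C\e$. Evaluating there gives $\sigma\le C\e$.
\end{proof}

This does not exclude tall thin peaks of $\tau_m$. The next proposition shows that each step lowers them.

\begin{proposition}\label{peaks}
For large $m$,
\[
T_{m+1}\le\frac{T_m^2}{1+T_m}+C\e_m,\qquad \e_{m+1}\le\e_m-\gamma_m\le\e_m(T_m+C\e_m).
\]
\end{proposition}

\begin{proof}
Let $u=\tr(I_E-k)\ge0$. Then $k\ge(1-u)I_E$, and the trace of \eqref{step} gives
\[
-\Delta u=\tr(Wk)-r\gamma\ge(1-u)\tr W-r\e .
\]
Therefore $\varphi=\tau/(1+T)-u$ satisfies
\[
-\Delta\varphi\le\Big(u-\frac T{1+T}\Big)\tr W+r\e .
\]
The bracket is negative wherever $\varphi>0$. Hence $-\Delta\varphi_+\le r\e$ weakly. Since $\varphi_+\le\tau$, \eqref{green} and Lemma \ref{mean} give $\varphi\le C\e$. As $\log\det k\le-u$, we conclude that
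\[
\tau'=\tau+\log\det k+r\sigma\le\tau-u+C\e\le\frac{T}{1+T}\,\tau+C\e .
\]
This is the first claim.

For the second, note that $h'\ge c'g\ge e^{-\sigma-T}h$, that is,
\begin{equation}\label{klower}
e^{-\sigma-T}I_E\le k\le I_E .
\end{equation}
Now \eqref{traces} gives $\gamma\ge e^{-\sigma-T}\e\ge(1-T-C\e)\e$.
\end{proof}

Since $\e_m\to0$, the first inequality forces $T_m\to0$. The two inequalities together then show that $\e_m$ and $T_m$ are $O(q^m)$ for every $q>0$. By Lemma \ref{mean}, $c_m\to c_\infty>0$. With $h_\infty=c_\infty g$, we obtain
\begin{equation}\label{C0}
\|h_m-h_\infty\|_{C^0}=O(q^m)\qquad\text{for every }q>0 .
\end{equation}

\subsection{The higher order estimates}
Put $F_m=g^{-1}h_m$ and $N_m=1+\max_{i\le m}\|\nabla^gF_i\|_{C^0}$. By \eqref{change}, the iteration can be written as
\begin{equation}\label{fixedframe}
\Box_gF_{m+1}=\gamma_mF_m-\e_mF_{m+1}-\sum\big(\nabla_{\bar j}F_{m+1}A_j+A_j^*\nabla_jF_{m+1}-A_j^*F_{m+1}A_j\big),
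\end{equation}
where $\nabla=\nabla^g$ and $A_j=F_m^{-1}\nabla_jF_m$. By \eqref{C0}, this gives $\|\Box_gF_{m+1}\|_{C^0}\le CN_{m+1}^2$.

Apply the interpolation inequality
\[
\|\nabla y\|_{C^0}^2\le C\|y\|_{C^0}\big(\|\Box_gy\|_{C^0}+\|y\|_{C^0}\big)
\]
to $y_m=F_m-F_{m+1}$. We obtain
\[
N_{m+1}\le N_m+C\|y_m\|_{C^0}^{1/2}N_{m+1}.
\]
By \eqref{C0}, $\sum\|y_m\|_{C^0}^{1/2}<\infty$. Hence $N_m$ is bounded.

The right side of \eqref{fixedframe} is now bounded in $C^0$, so $F_m$ is bounded in $C^{1,\alpha}$. If the sequence is bounded in $C^{j,\alpha}$, then the right side is bounded in $C^{j-1,\alpha}$, and the Schauder estimate gives a bound in $C^{j+1,\alpha}$. Together with \eqref{C0}, this shows that $h_m\to h_\infty$ smoothly.

\subsection{The quadratic convergence}
Fix $j\ge2$, and let $x=x_m=\|H_m-I_E\|_{C^{j,\alpha}}$, which tends to $0$. Then $\e+T\le Cx$. By Proposition \ref{peaks}, $0\le\e-\gamma\le Cx^2$.

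Put $z=c_m^{-1}F_{m+1}-I_E$. By \eqref{klower}, $\|z\|_{C^0}\le Cx$. Equation \eqref{fixedframe} gives
\[
\|\Box_gz\|_{C^{j-2,\alpha}}\le Cx^2+Cx\|z\|_{C^{j,\alpha}} .
\]
The Schauder estimate first yields $\|z\|_{C^{j,\alpha}}\le Cx$. It then shows that $z$ is within $Cx^2$ of a constant scalar in $C^{j,\alpha}$. Hence $x_{m+1}\le Cx_m^2$.

Finally, $0\le\log(c_m/c_\infty)=\sum_{i\ge m}\sigma_i\le Cx_m$. So $x_m$ is comparable to $\|h_m-h_\infty\|_{C^{j,\alpha}}$, and the proof of Theorem \ref{main1} is complete. \qed

\section{The case of Higgs bundles}\label{s4}

Let $(E,\Phi)$ be a Higgs bundle, with $\Phi=\sum\Phi_jdz_j$. Stability and semistability now refer to $\Phi$-invariant subsheaves. We replace $K(h)$ by
\[
K^\Phi(h)=K(h)+\sum[\Phi_j,\Phi_j^{*,h}],
\]
and define $S$, $L_h$, $\lambda_m$ and the iteration \eqref{it} accordingly.

\begin{theorem}\label{higgs}
Let $(E,\Phi)$ be semistable, and let $h_0$ be any metric. Either the iteration stops at a step with $\lambda_m=\mu$, or $\lambda_m$ increases to $\mu$. If $(E,\Phi)$ is stable and the iteration does not stop, then $h_m$ converges smoothly to a solution of $K^\Phi(h_\infty)=\mu I_E$. The convergence is quadratic in the sense of Theorem \ref{main1} (3).
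\end{theorem}

\begin{proof}
Let the index $j$ run from $1$ to $2n$, with the additional operators
\[
\nabla_{n+i}\,k=[\Phi_i^{*,h},k],\qquad \nabla_{\overline{n+i}}\,k=-[\Phi_i,k].
\]
These are trace-free derivations of $\End E$, and $(\nabla_jk)^*=\nabla_{\bar j}k^*$. Since $\Phi_i^{*,hk}=k^{-1}\Phi_i^{*,h}k$, both identities in \eqref{basic} hold for $K^\Phi$. Therefore so do \eqref{key}--\eqref{change} and Lemma \ref{inverse}.

The operator $\Box_h$ remains self-adjoint and nonnegative, with $\tr\Box_hk=-\Delta\tr k$. Its kernel consists of the parallel endomorphisms commuting with $\Phi$ and $\Phi^*$. In Lemma \ref{mp}, the new terms contribute
\[
\sum_i\Big(\langle(\kappa-k)\Phi_iv,\Phi_iv\rangle+\langle(\kappa-k)\Phi_i^*v,\Phi_i^*v\rangle\Big)\ge0
\]
to $\langle\Box_hk\,v,v\rangle$, so that lemma still holds. The functional $\M_\nu$ is path independent and satisfies \eqref{Mformula}, by \cite[Section 5]{Si}.

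Apart from these facts, the proofs of Theorem \ref{main1} (1) and (3) use only two inputs. The first is a metric with $K^\Phi\ge\nu$ for each $\nu<\mu$, which exists on a semistable Higgs bundle by Li-Zhang \cite{LZ}. The second is that a stable Higgs bundle is simple and has a Hermitian-Einstein metric \cite{Si}. Both proofs therefore apply without further change.
\end{proof}

\section{The path-following approach}\label{s5}

We return to $\Phi=0$, fix $P$, and write $G_\lambda(h)=S(h)-\lambda h$. We shall use the comparison principle of \cite{WYY1,WYY2}:
\begin{equation}\label{comp}
G_\lambda(f)\le P\le G_\lambda(h)\quad\Longrightarrow\quad f\le h .
\end{equation}
We recall the proof, since we need it once on an open set. Suppose that $\|h^{-1}f\|$ attains a maximum $\kappa>1$, with eigenvector $v$. By \eqref{sections}, $L_h(\kappa h-f)(v,v)\le0$. By \eqref{convex}, $\kappa P(v,v)\le P(v,v)$, which is absurd. In particular, $g_\lambda$ increases with $\lambda$.

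\subsection{The barrier}

\begin{proposition}\label{barrier}
Let $C_r=1500\,r^5$, $0<\delta\le10^{-3}r^{-4}$ and $t\ge0$. Suppose that
\[
G_\lambda(g)=P,\qquad G_\lambda(h)\ge P-th,\qquad (1-\delta)g\le h\le(1+\delta)g .
\]
Then there is a smooth Hermitian form $b\le(1+C_r\delta^2)g$ with
\[
(L_h-\lambda)b\ge P-16\,C_r\delta t\,h .
\]
\end{proposition}

\begin{proof}
Let $H=g^{-1}h$ and $A=\nabla^h-\nabla^g$. Unmarked norms refer to $g$, and we write $f(v)$ for $f(v,v)$. By \eqref{convex},
\begin{equation}\label{loss}
(L_h-\lambda)g\,(v)=P(v)-|Av|^2 .
\end{equation}
We shall compensate for the last term by a concave function of $H$. For $\delta<\rho\le1/2$, put
\[
c=1-\rho,\qquad q=g(H-c)^{-1},\qquad \psi=\rho(H-c)^{-1},\qquad b_\rho=\rho g-\rho^2q .
\]
Then $b_\rho=g(H-1)\psi\le\delta g$.

\smallskip
\noindent\emph{Step 1: one value of $\rho$.} Fix $v\in E_p$ and let $w=(H-c)^{-1}v$. Choose local holomorphic sections $s,\tilde s$ such that, at $p$,
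\[
s=v,\quad \nabla^hs=0,\qquad \tilde s=w,\quad \nabla^g\tilde s=-Aw+\zeta,
\]
where $\zeta$ will be chosen below. Near $p$ we have
\[
q(s)\ge2\re g(s,\tilde s)-h(\tilde s)+c\,g(\tilde s),
\]
with equality at $p$. We compare Laplacians at $p$ using \eqref{sections}, noting that $\nabla^gs=-Av$ and $\nabla^h\tilde s=\zeta$ there. This gives
\[
-(L_h-\lambda)q\,(v)\ge Q-2\re P(v,w)+G_\lambda(h)(w)-cP(w),
\]
where, because $v+cw=Hw$,
\begin{align*}
Q&=2\re\langle Av,Aw-\zeta\rangle-|\zeta|_h^2+c|Aw-\zeta|^2\\
&=2\re\langle Av,Aw\rangle+c|Aw|^2-2\re\langle AHw,\zeta\rangle-\langle(H-c)\zeta,\zeta\rangle .
\end{align*}
Take $\zeta=-(H-c)^{-1}AHw$. Since $0<H-c\le\rho+\delta$, we get
\[
Q\ge\frac{|AHw|^2}{\rho+\delta}-\frac{|Av|^2}{c}.
\]
Also $\rho P(w)-2\re P(v,w)\ge-P(v)/\rho$, and $\rho w=\psi v$. Combining these with \eqref{loss}, we obtain
\begin{equation}\label{onerho}
(L_h-\lambda)b_\rho\,(v)\ge\big(G_\lambda(h)-P\big)(\psi v)+\frac{|AH\psi v|^2}{\rho+\delta}-2\rho|Av|^2 .
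\end{equation}

\smallskip
\noindent\emph{Step 2: averaging over $\rho$.} For a single $\rho$, the term $|AH\psi v|$ need not control $|Av|$. We therefore let $\rho$ vary, setting
\[
\frac1\rho=1+\frac{x}{2r\delta},\qquad 0\le x\le1 .
\]
The eigenvalues of $\psi^{-1}=1+(H-1)/\rho$ lie within $3/(4r)$ of $1$. Hence $\|\psi\|\le4$ and $1/4\le\det\psi^{-1}\le3$.

By Cramer's rule,
\[
\pi(x)=\det(\psi^{-1})\,AH\psi v
\]
is a vector-valued polynomial of degree at most $r-1$. At $x=0$ we have $\psi=H^{-1}$, so $|\pi(0)|\ge|Av|/4$. Expansion in Legendre polynomials gives $\sup_{[0,1]}|\pi|^2\le r^2\int_0^1|\pi|^2$. Thus the interval $J=[1/(2r^2),1]$ carries at least half of $\int_0^1|\pi|^2$, and
\[
\int_J|AH\psi v|^2dx\ge\frac{|\pi(0)|^2}{18r^2}\ge\frac{|Av|^2}{288r^2}.
\]

On $J$ we have $\delta<\rho\le4r^3\delta\le1/2$. Moreover $h(\psi v)\le16h(v)$, since $\psi$ commutes with $H$. Integrating \eqref{onerho} over $J$ gives
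\begin{align*}
(L_h-\lambda)\Big(\int_Jb_\rho\,dx\Big)(v)&\ge-16t\,h(v)+\Big(\frac1{1440r^5\delta}-8r^3\delta\Big)|Av|^2\\
&\ge-16t\,h(v)+\frac{|Av|^2}{C_r\delta}.
\end{align*}
By \eqref{loss}, the form $b=g+C_r\delta\int_Jb_\rho\,dx$ has the required properties.
\end{proof}

\subsection{Following the path}
Let $\lambda^*\ge\min K(h)$ be the bottom of the spectrum of $L_h$. For $\lambda<\lambda^*$, put $R_\lambda=(L_h-\lambda)^{-1}$. This operator preserves nonnegative forms. For $\lambda<\min K(h)$, this follows from Lemma \ref{mp}. For the remaining $\lambda$, it follows from the series $R_\lambda=\sum_{i\ge0}(\lambda-\lambda')^iR_{\lambda'}^{i+1}$ with $\lambda'<\min K(h)$.

Consequently $u_\lambda=R_\lambda P$ is a metric which increases strictly and continuously with $\lambda$. It is unbounded as $\lambda\to\lambda^*$. Indeed, otherwise positivity would bound $R_\lambda$ on every smooth form, including an eigenform for $\lambda^*$. By \eqref{convex}, $G_\lambda(u_\lambda)\ge P$. Hence $\lambda<\lmin$, and $u_\lambda\ge g_\lambda$ by \eqref{comp}.

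Proposition \ref{barrier} with $t=0$ gives $u_\lambda\le b$. This proves the assertion about Newton's method in Theorem \ref{main2} (3). The next lemma proves the rest of (3).

\begin{lemma}\label{track}
The sequence \eqref{pf} is well defined, and for all $m$,
\[
G_{\nu_m}(h_m)\ge P,\qquad g_{\nu_m}\le h_m\le(1+\eta/4)g_{\nu_m},\qquad \sup_X\|g_{\nu_m}^{-1}g_{\nu_{m+1}}\|\ge e^{\eta/2}.
\]
\end{lemma}

\begin{proof}
We have $G_{\nu_0}(h_0)\ge P$, and \eqref{comp} gives $g_{\nu_0}\ge P/(\Lambda-\nu_0)$. This proves the first two claims for $m=0$.

Assume them for $(\nu,h)=(\nu_m,h_m)$. Then $\nu<\lambda^*$ and $u_\nu\le h$. So there is a unique $\nu'=\nu+t\in(\nu,\lambda^*)$ for which $h'=u_{\nu'}$ satisfies \eqref{pf}, and $G_{\nu'}(h')\ge P$.

Write $g=g_\nu$ and $g'=g_{\nu'}$. We have
\[
g'\le h'\le(1+\eta)h,\qquad h\le(1+\eta/4)g\le(1+\eta/4)g',\qquad G_{\nu'}(h)\ge P-th .
\]
Proposition \ref{barrier} thus applies to $g'$ and $h$, with $\lambda=\nu'$ and $\delta=\eta$. It gives
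\[
h'\le(1+C_r\eta^2)g'+16\,C_r\eta\,tR_{\nu'}h .
\]
Since $g\le u_\nu$, we have $h\le(1+\eta/4)u_\nu\le2u_\nu$. By the resolvent identity,
\[
tR_{\nu'}h\le2tR_{\nu'}u_\nu=2(u_{\nu'}-u_\nu)\le4\eta h\le8\eta g' .
\]
Hence $h'\le(1+129\,C_r\eta^2)g'\le(1+\eta/4)g'$, which completes the induction.

Finally, there is a vector $v\neq0$ with $h'(v)=(1+\eta)h(v)$. For this vector,
\[
g'(v)\ge\frac{1+\eta}{1+\eta/4}\,g(v)\ge e^{\eta/2}g(v). \qedhere
\]
\end{proof}

We now count the steps. Let $\varphi=\log\|g^{-1}g'\|\ge0$, and let $v$ be a top eigenvector of $g^{-1}g'$ at some point. Extend $v$ to a holomorphic section $s$ with $\nabla^gs=0$ at that point. Then $\log(|s|^2_{g'}/|s|_g^2)$ touches $\varphi$ from below. Therefore, in the barrier sense,
\[
-\Delta\varphi\le\frac{S(g')(v)}{g'(v)}-\frac{S(g)(v)}{g(v)}=t+\frac{P(v)}{g'(v)}-\frac{P(v)}{g(v)}\le t .
\]
As $\varphi\le\log\det(g^{-1}g')$, Lemma \ref{track} and \eqref{green} give
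\[
\frac\eta2\le\int_X\log\det(g^{-1}g')+\Gamma t .
\]
Summing over the steps, we obtain
\begin{equation}\label{count}
\frac{m\eta}2\le\int_X\log\det\big(g_{\nu_0}^{-1}g_{\nu_m}\big)+\Gamma(\nu_m-\nu_0).
\end{equation}

Under the hypothesis of Theorem \ref{main2} (2), the comparison principle gives
\[
g_{\nu_m}\le\frac{e^DP}{\mu-\nu_m},\qquad g_{\nu_0}\ge\frac{\eta P}{10\Lambda}.
\]
Also $\nu_m-\nu_0\le10\Lambda/\eta$. So (2) follows from \eqref{count}.

\subsection{The exponential convergence}
Part (1) of Theorem \ref{main2} follows from \eqref{count}, the monotonicity of $g_\lambda$, and the next estimate.

\begin{proposition}\label{growth}
There are constants $N,C$ such that, for $\lambda=\lmin-\e$ with $0<\e\le1$,
\[
\int_X\log\det(P^{-1}g_\lambda)\le N\log\frac1\e+C .
\]
\end{proposition}

\begin{proof}
Refine the Harder-Narasimhan filtration to a filtration $0=E_0\subset\dots\subset E_l=E$ by saturated subsheaves, with stable quotients $Q_i=E_i/E_{i-1}$ of slopes $\mu_i\ge\lmin$. The $E_i$ are subbundles outside an analytic set $Z$ of codimension at least two. Let $d$ be the distance to $Z$, with $d=1$ if $Z$ is empty. Call a quantity on $X\setminus Z$ \emph{moderate} if it is $O(d^{-N})$ for some $N$.

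By Bando-Siu \cite[Theorems 2 and 3]{BS}, $Q_i$ has a Hermitian-Einstein metric $f_i$ on $X\setminus Z$, for which the local sections of $Q_i^{**}$ and of $Q_i^*$ are locally bounded on $X$. Use $P$ to identify $E$ smoothly with $\bigoplus Q_i$ outside $Z$. Then $\bar\pa_E=\bigoplus\bar\pa_{Q_i}+\beta$, where $\beta$ has components $\beta_{ij}:Q_j\to Q_i$ only for $i<j$.

\smallskip
\noindent\emph{Step 1: moderate bounds.} Apply the \L ojasiewicz inequality to the minors formed from local generators of $E_i$, and of the annihilator of $E_{i-1}$ in $E^*$. It shows that the orthogonal projections onto the $E_i$ have moderate derivatives. It also shows that $f_i$ and $f_i^{-1}$ are moderate relative to $P$.

In particular, around each point of $X\setminus Z$ there is a ball of radius $\rho$ on which $Q_i$ has a holomorphic frame with $\Theta^{-1}\le f_i\le\Theta$, where $\rho^{-1}$ and $\Theta$ are moderate. In this frame put $Y=f_i^{-1}\pa f_i$. The Hermitian-Einstein equation gives the standard inequalities
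\[
\Delta|Y|^2\ge|\nabla Y|^2-C|Y|^2,\qquad \Delta\tr f_i\ge\Theta^{-1}|Y|^2-C\Theta .
\]
Apply the maximum principle to $\chi^2|Y|^2+C'\rho^{-2}\Theta\tr f_i$, with $\chi$ a cutoff function and $C'$ large. This gives $|Y|\le C\Theta/\rho$ at the center of the ball. Hence $\beta$ and its first covariant derivative are moderate with respect to $\bigoplus f_i$.

\smallskip
\noindent\emph{Step 2: a singular supersolution.} The tube of radius $\rho$ around $Z$ has volume $O(\rho^4)$, so $d^{-3}$ is integrable. Let $\phi$ be its potential for a positive Green function of $-\Delta$. Then $\phi$ is integrable and is $C^2$ outside $Z$. Moreover
\[
-\Delta\phi\ge-C,\qquad \phi\ge c/d,\qquad |\nabla\phi|\text{ is moderate}.
\]
The lower bound comes from integrating over the ball of radius $d/2$. For constants $a,\theta>0$, set
\[
f=\bigoplus_{i=1}^l e^{i(a+\theta\phi)}f_i .
\]
The $i$-th summand has mean curvature at least $\mu_i-Cl\theta$. Choose $\theta$ to be a small fixed multiple of $\e$, so that this is at least $\lmin-\e/4$.

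The remaining terms of $K(f)$ are bounded by $C(|\beta|_f^2+|\nabla\beta|_f)$. Since $\beta$ is strictly triangular, Step 1 bounds them by
\[
Cd^{-N}e^{-(a+\theta\phi)/2}\le Ce^{-a/2}\theta^{-N}.
\]
Similarly $f\ge c\,d^Ne^{a+\theta\phi}P\ge c\,e^a\theta^NP$. We may therefore take $a=N'\log(1/\e)+C$ so that
\[
K(f)\ge\lambda+\e/2,\qquad f\ge2P/\e .
\]
Then $G_\lambda(f)\ge P$ on $X\setminus Z$.

Because $\phi\ge c/d$, the function $\|f^{-1}g_\lambda\|$ tends to zero along $Z$. It thus attains its maximum in $X\setminus Z$, and the proof of \eqref{comp} gives $g_\lambda\le f$. Finally, $\phi$ and $\log d$ are integrable, so
\[
\int_X\log\det(P^{-1}g_\lambda)\le\int_X\log\det(P^{-1}f)\le rla+C . \qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{main2}.

\end{document}
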